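\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bD{\mathbb{D}}
\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[Degenerate stochastic parabolic systems]
{A short proof of the solvability of degenerate stochastic
parabolic systems in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Linear systems of stochastic PDEs whose parabolicity may degenerate are
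studied in $W^m_p$, $p\geq2$. The existence and uniqueness theorem of
Gerencs\'er, Gy\"ongy and Krylov is derived from one estimate for smooth
processes and a density argument, with no use of the theory of
nondegenerate equations. The proof also shows that the solution is
strongly, and not just weakly, continuous in $W^m_p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem in $W^m_p$ for linear second
order stochastic PDEs, and systems of them, when no nondegeneracy is
assumed. The Zakai equation of filtering theory and the equations of
transport by a random velocity field are typical examples.

The deterministic theory is due to Oleinik and Radkevich \cite{OR}.
Stochastic equations were treated in $W^m_p$ by Krylov and Rozovskii
\cite{KR} (see also \cite{Ro}), whose result was sharpened in \cite{GK}.
Gerencs\'er, Gy\"ongy and Krylov \cite{GGK} repaired a step in the a
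priori estimate of \cite{KR}, estimated all moments of the solution, and
passed to systems. Equations with jumps are studied in \cite{LM} and
\cite{GW}, and backward equations in \cite{DTZ}. In the last four papers
the solution is constructed by vanishing viscosity, starting from the
theory of nondegenerate equations.

We give a different and shorter proof of the main result of \cite{GGK},
stated here as Theorem \ref{thm system}. Every It\^o process which is
smooth in $x$ solves the system for \emph{some} initial and free data. We
show that such a process is controlled by its data (Lemma
\ref{lem estimate}), and that the data arising in this way are dense
(Lemma \ref{lem density}). The solution is then a limit of smooth
processes in $C([0,T],W^m_p)$, and all its properties can be read off at
once. We do not need the nondegenerate theory, It\^o's formula for
$W^1_p$-valued processes from \cite{K}, or an induction on $m$. Nor is
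there a weak limit of solutions to be identified and then modified. The
same argument covers the class of \cite{GGK} containing symmetric
hyperbolic systems (Theorem \ref{thm symmetric}).

Several ingredients are borrowed. The structural conditions are those of
\cite{GGK}. So is the observation that one should estimate a power of a
sum of squares of derivatives rather than a sum of powers; for backward
equations this was done earlier in \cite{DTZ}. Lemma \ref{lem oleinik} is
Oleinik's inequality, and Lemma \ref{lem gronwall} is a variant of the
Gronwall lemma used in \cite{GGK}. Lemma \ref{lem friedrichs}, and the
view of solutions as limits of smooth ones, go back to Friedrichs
\cite{F}. Truncation in frequency is a classical form of Galerkin's
method. Balancing a regularisation error against the growth of higher
norms is the idea of Bona and Smith \cite{BS}. All the lemmas we use are
proved below.

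We close this section by fixing notation. On a complete probability space
$(\Omega,\cF,P)$ we have a filtration $(\cF_t)_{t\geq0}$, with $\cF_0$
containing the null sets, and independent $(\cF_t)$-Wiener processes
$w^1,w^2,\dots$. The predictable $\sigma$-field is $\cP$. We write
$|\cdot|$ and $\langle\cdot,\cdot\rangle$ for Euclidean and $l_2$ norms
and scalar products, and $(\cdot,\cdot)$ for the pairing of functions on
$\bR^d$. Derivatives are generalised derivatives in $x\in\bR^d$. We use
$D_i=\partial/\partial x^i$, $D_{ij}=D_iD_j$, and $D^\gamma$ for a
multi-index $\gamma$, while for an integer $l$ the symbol $D^l$ stands for
the derivatives of order $l$. The norm in $W^n_p$ is given by
$|u|_{W^n_p}^p=\sum_{|\gamma|\leq n}|D^\gamma u|_{L_p}^p$, whatever
Hilbert space the values of $u$ lie in, and $W^\infty_2=\bigcap_kW^k_2$.
Repeated indices are summed.

\section{Formulation}

Fix $T,K>0$, $p\in[2,\infty)$ and an integer $m\geq1$. On
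$[0,T]\times\bR^d$ consider the problem
\begin{equation}\label{eq}
du_t=(L_tu_t+f_t)\,dt+(\Lambda^r_tu_t+g^r_t)\,dw^r_t,\qquad u_0=\psi,
\end{equation}
where
$$
L=a^{ij}D_{ij}+b^iD_i+c,\qquad \Lambda^r=\sigma^{ir}D_i+\nu^r,
\qquad a^{ij}=a^{ji}.
$$
The coefficients depend on $(\omega,t,x)$. In this section all functions
are real valued, and $\sigma^i,\nu,g$ are regarded as $l_2$-valued through
the index $r$. To each coefficient $\theta\in\{a,b,c,\sigma,\nu\}$ we
attach a number $m_\theta$:
$$
m_a=\max(m,2),\qquad m_b=m_c=m,\qquad m_\sigma=m_\nu=m+1.
$$

\begin{assumption}\label{as coeff}
For each coefficient $\theta$ and $0\leq l\leq m_\theta$ the function
$D^l\theta$ is $\cP\otimes\cB(\bR^d)$-measurable and $|D^l\theta|\leq K$.
\end{assumption}

\begin{assumption}\label{as data}
$\psi$ is an $\cF_0$-measurable element of $W^m_p$, the processes $f$ and
$g$ are predictable in $W^m_p$ and $W^{m+1}_p$ respectively, and
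$\cK_{m,p}(T)<\infty$ a.s., where
$$
\cK^p_{n,p}(t)=\int_0^t\big(|f_s|^p_{W^n_p}+|g_s|^p_{W^{n+1}_p}\big)\,ds.
$$
\end{assumption}

\begin{assumption}\label{as parabolic}
The matrix $\alpha^{ij}=2a^{ij}-\sigma^{ir}\sigma^{jr}$ is nonnegative
definite for almost all $(\omega,t,x)$.
\end{assumption}

For $u\in W^1_p$ we understand $Lu$ as the distribution
$$
(Lu,\varphi)=-(a^{ij}D_iu,D_j\varphi)
+(b^iD_iu-D_ja^{ij}D_iu+cu,\varphi).
$$

\begin{definition}\label{def solution}
A solution of \eqref{eq} is a predictable $W^1_p$-valued process $u$ such
that $\int_0^T|u_t|^p_{W^1_p}\,dt<\infty$ a.s. and, for each
$\varphi\in C_0^\infty$, a.s. for all $t\in[0,T]$
\begin{equation}\label{weak}
(u_t,\varphi)=(\psi,\varphi)+\int_0^t(L_su_s+f_s,\varphi)\,ds
+\int_0^t(\Lambda^r_su_s+g^r_s,\varphi)\,dw^r_s.
\end{equation}
\end{definition}

\begin{theorem}\label{thm scalar}
Under Assumptions \ref{as coeff}, \ref{as data} and \ref{as parabolic}
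problem \eqref{eq} has a unique solution $u$. It is a strongly continuous
$W^m_p$-valued process, and for all $q>0$ and $n\in\{0,\dots,m\}$
\begin{equation}\label{estimate}
E\sup_{t\leq T}|u_t|^q_{W^n_p}
\leq N\big(E|\psi|^q_{W^n_p}+E\cK^q_{n,p}(T)\big)
\end{equation}
with $N=N(d,m,p,q,K,T)$.
\end{theorem}

This is Theorem 2.1 of \cite{GGK}, except that the solution is shown
there to be weakly continuous in $W^m_p$ and strongly continuous in
$W^{m-1}_p$. The results of \cite{LM} (for $p=2$) and \cite{GW} give
strong continuity in the spaces of order less than $m$. As far as we know,
strong continuity in $W^m_p$ itself has not been proved before under these
assumptions. We obtain the theorem as a special case of a result on
systems.

\section{Systems of stochastic PDEs}

From now on $u,\psi,f,g^r$ and the test functions take values in $\bR^M$,
and $b^i,c,\nu^r$ are $M\times M$ matrices. The leading coefficients
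$a^{ij}$ and $\sigma^{ir}$ remain scalar. Assumptions \ref{as coeff} and
\ref{as data} and Definition \ref{def solution} keep their wording. Put
$$
\beta^i=b^i-\sigma^{ir}\nu^r.
$$

\begin{assumption}\label{as system}
There are a constant $K_0>0$ and an $\bR^d$-valued
$\cP\otimes\cB(\bR^d)$-measurable function $h$ with $|h|+|Dh|\leq K$ such
that for all $(\omega,t,x)$, $\lambda\in\bR^d$ and $k,l=1,\dots,M$
$$
|(\beta^{ikl}-\delta^{kl}h^i)\lambda_i|^2
\leq K_0\alpha^{ij}\lambda_i\lambda_j.
$$
\end{assumption}

The main result is the following; compare Theorem 3.1 of \cite{GGK}.

\begin{theorem}\label{thm system}
Under Assumptions \ref{as coeff}, \ref{as data} and \ref{as system} the
system \eqref{eq} has a unique solution $u$. It is a strongly continuous
$W^m_p$-valued process, and \eqref{estimate} holds for all $q>0$ and
$n\in\{0,\dots,m\}$ with $N=N(d,M,m,p,q,K,K_0,T)$.
\end{theorem}

For $p=2$ only the antisymmetric part of $\beta^i$ has to be controlled.

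\begin{theorem}\label{thm symmetric}
If $p=2$, Theorem \ref{thm system} remains true when $\beta^{ikl}$ is
replaced by $(\beta^{ikl}-\beta^{ilk})/2$ in Assumption \ref{as system}.
\end{theorem}

\begin{remark}
Theorem \ref{thm scalar} follows by taking $M=1$, $h=\beta$, $K_0=1$ and
enlarging $K$. One first sets the coefficients equal to zero on the
predictable null set of those $(\omega,t)$ for which $\alpha\geq0$ fails
at some $x$.
\end{remark}

\begin{remark}
The dependence of $N$ on $K_0$ appears in the lemmas of \cite{GGK},
though not in the statement of the theorem there. It cannot be avoided.
Take $d=1$, $M=p=2$, $a=1/(2K_0)$, let $b$ be the rotation by $\pi/2$, and
let the other coefficients vanish. By the Fourier transform, the map
$\psi\mapsto u_T$ has norm $e^{K_0T/2}$ in $L_2$.
\end{remark}

We prove Theorems \ref{thm system} and \ref{thm symmetric} together.
After enlarging $K$ and $K_0$, the hypotheses of either one imply the
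following.

\smallskip\noindent
\textbf{Condition (H).} \emph{There are $M\times M$ matrix-valued
functions $H^i$ with $|H|+|DH|\leq K$ such that
\begin{equation}\label{H}
|(\beta^i-H^i)\lambda_i|^2\leq K_0\alpha^{ij}\lambda_i\lambda_j
\quad\text{for all }\lambda\in\bR^d,
\end{equation}
and either every $H^i$ is a scalar multiple of the identity $I$, or $p=2$
and every $H^i$ is symmetric.}
\smallskip

Indeed, take $H^i=h^iI$ in the first case, and add to it the symmetric
part of $\beta^i$ in the second. Note that \eqref{H} implies
$\alpha\geq0$. Below, $N$ denotes constants depending only on
$d,M,m,n,p,q,K,K_0,T$, unless we say otherwise.

\section{Preliminaries}

We use the following textbook facts.
\begin{enumerate}
\item[(a)] $W^k_2\subset W^n_p$ continuously if $k>n+d/2$ and
$2\leq p\leq\infty$.
\item[(b)] Let $dx_t=F_t\,dt+G^r_t\,dw^r_t$ in a separable Hilbert space,
and let $\Phi$ be a $C^2$ function such that $\Phi,\Phi',\Phi''$ are
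uniformly continuous on bounded sets. Then \cite[Ch.~4]{DZ}
$$
d\Phi(x_t)=\big(\Phi'(x_t)F_t+\tfrac12\Phi''(x_t)[G^r_t,G^r_t]\big)dt
+\Phi'(x_t)G^r_t\,dw^r_t.
$$
\item[(c)] An It\^o equation in a separable Hilbert space whose
coefficients are predictable, uniformly Lipschitz and bounded at the
origin has a unique continuous solution \cite[Ch.~7]{DZ}.
\item[(d)] $E\sup_{t\leq T}|Z_t|^q\leq C_qE[Z]_T^{q/2}$ for every $q>0$
and every continuous local martingale with $Z_0=0$ \cite[Ch.~IV]{RY}.
\item[(e)] A norm-closed linear subspace of a Banach space is weakly
closed.
\end{enumerate}

A triple $\xi=(\psi,f,g)$ is called \emph{data of order $n$} if it
satisfies Assumption \ref{as data} with $n$ in place of $m$. We put
$$
\cN_n^p(\xi,t)=|\psi|^p_{W^n_p}+\cK^p_{n,p}(t),\qquad
\cN_n(\xi)=\cN_n(\xi,T),\qquad \|\xi\|_n^p=E\cN_n^p(\xi).
$$
The data with $\|\xi\|_n<\infty$ form a reflexive Banach space $\bD^n$.

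We call $u$ a \emph{smooth process} if
$$
u_t=u_0+\int_0^tF_s\,ds+\int_0^tG^r_s\,dw^r_s,
$$
where, for every $k$, $u_0$ is an $\cF_0$-measurable element of $W^k_2$,
and $F$, $G=(G^r)$ are predictable $W^k_2$-valued processes whose norms
are a.s. in $L_p(0,T)$. By (a), $u$ is continuous in every $W^n_p$. It
solves \eqref{eq} with the data
$$
\cS u:=(u_0,\ F-Lu,\ G-\Lambda u),
$$
which are of order $m$ and depend linearly on $u$.

Three elementary lemmas will be needed.

\begin{lemma}\label{lem oleinik}
Let $\alpha$ be a function on $\bR^d$ whose values are nonnegative
symmetric $d\times d$ matrices, with $|D^2\alpha|\leq C$. Then for every
symmetric matrix $V$ and $\mu=1,\dots,d$
$$
|D_\mu\alpha^{ij}V_{ij}|^2\leq2Cd\,\alpha^{ij}V_{il}V_{jl}.
$$
\end{lemma}

\begin{proof}
Let $z^1,\dots,z^d$ be orthonormal eigenvectors of $V$ with eigenvalues
$\lambda_l$, and put $\chi_l=\langle\alpha z^l,z^l\rangle\geq0$. By
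Taylor's formula $\chi_l+tD_\mu\chi_l+Ct^2/2\geq0$ for all real $t$, so
$|D_\mu\chi_l|^2\leq2C\chi_l$. Hence the left-hand side, which equals
$|\sum_l\lambda_lD_\mu\chi_l|^2$, is at most
$2Cd\sum_l\lambda_l^2\chi_l$. This is the right-hand side.
\end{proof}

Fix an even nonnegative $\zeta\in C_0^\infty(\bR^d)$ of integral one,
supported in the unit ball. Put
$\zeta_\delta(x)=\delta^{-d}\zeta(x/\delta)$ and
$z^{(\delta)}=z*\zeta_\delta$.

\begin{lemma}\label{lem friedrichs}
Under Assumption \ref{as coeff}, for each $(\omega,t)$ and $u\in W^1_p$
the quantity
$$
|(Lu)^{(\delta)}-Lu^{(\delta)}|_{L_p}
+|(\Lambda u)^{(\delta)}-\Lambda u^{(\delta)}|_{W^1_p}
$$
is at most $N|u|_{W^1_p}$ and tends to zero as $\delta\to0$.
\end{lemma}

\begin{proof}
For an operator $B$ write $[B]z=(Bz)^{(\delta)}-Bz^{(\delta)}$. If
$\theta$ is bounded, then $[\theta]$ is bounded on $L_p$ uniformly in
$\delta$. If $D\theta$ is bounded too, the same is true of $[\theta D_i]$,
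because its kernel
$$
(\theta(y)-\theta(x))D_i\zeta_\delta(x-y)-D_i\theta(y)\zeta_\delta(x-y)
$$
is dominated by $N(\delta|D\zeta_\delta|+\zeta_\delta)(x-y)$. Both
$[\theta]z$ and $[\theta D_i]z$ tend to zero in $L_p$ for
$z\in C_0^\infty$, hence for all $z\in L_p$. Finally, $[L]u$, $[\Lambda]u$
and $D_j[\Lambda]u$ are sums of such commutators applied to $u$ and its
first derivatives.
\end{proof}

\begin{lemma}\label{lem gronwall}
Let $y$ and $A$ be nonnegative continuous adapted processes, $A$
nondecreasing, and let $Z$ be a continuous local martingale. Suppose that
$$
y_0\leq CA_0,\quad dy_t\leq C(y_t\,dt+dA_t)+dZ_t,\quad
d[Z]_t\leq Cy_t(y_t\,dt+dA_t).
$$
Then for every $q>0$ and stopping time $\tau\leq T$
$$
E\one_{\tau>0}\sup_{t\leq\tau}y_t^q\leq N(C,q,T)\,E\one_{\tau>0}A_\tau^q.
$$
\end{lemma}

\begin{proof}
The hypotheses survive if the three processes are stopped at
$\tau'=\tau\wedge\inf\{t:y_t\geq R\}$ and multiplied by $\one_{\tau'>0}$.
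Letting $R\to\infty$ afterwards, we may assume that $y$ is bounded, and
need only prove $E\bar y_T^q\leq NEA_T^q$, where
$\bar y_t=\sup_{s\leq t}y_s$. For $0\leq t-s\leq\delta\leq1$ we have
\begin{gather*}
\bar y_t\leq\bar y_s+C(\delta\bar y_t+A_T)
+\sup_{s\leq s'\leq t}|Z_{s'}-Z_s|,\\
[Z]_t-[Z]_s\leq C(2\delta\bar y_t^2+\delta^{-1}A_T^2).
\end{gather*}
By (d), with $C'=C'(C,q)$,
$$
E\bar y_t^q\leq C'\big(E\bar y_s^q+\delta^{q/2}E\bar y_t^q
+\delta^{-q/2}EA_T^q\big).
$$
Choose $\delta$ with $C'\delta^{q/2}\leq1/2$, absorb the middle term, and
iterate over consecutive intervals of length $\delta$.
\end{proof}

\section{The main estimate}

We first count derivatives. For $|\gamma|\leq n$, Leibniz' rule writes
$D^\gamma Lu$, $D^\gamma\Lambda u$ and $D_iD^\gamma\Lambda u$ as sums of
products $D^l\theta\,D^ku$, where $\theta$ is a coefficient. Since
$m\geq1$, the definition of $m_\theta$ shows that in each product
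\begin{equation}\label{count}
l-m_\theta\leq n-m,\qquad l+k-m_\theta\leq n,\qquad k\leq n+2.
\end{equation}

Fix an integer $n\geq0$ and $\eps\in(0,1]$. Throughout this section
Assumption \ref{as coeff} and Condition (H) are in force, and we suppose
that for each coefficient $\theta$
\begin{equation}\label{tame}
|D^l\theta|\leq K\eps^{m_\theta-l}
\quad\text{whenever }m_\theta<l\leq m_\theta+n-m.
\end{equation}
Put $\eps_k=\eps^{(k-m)^+}$ and
$$
\cJ u=(\eps_{|\gamma|}D^\gamma u)_{|\gamma|\leq n},\qquad
\phi(v)=|v|^p,\qquad \Phi(u)=\int_{\bR^d}\phi(\cJ u)\,dx.
$$
If $n\leq m$, then \eqref{tame} is void, $\eps$ plays no role, and
$\Phi^{1/p}$ is equivalent to the norm of $W^n_p$. The case $n>m$ will be
applied to mollified coefficients. The constants $N$ do not depend on
$\eps$.

The function $\phi$ is of class $C^2$, with $|\phi'(v)|\leq p|v|^{p-1}$
and
\begin{equation}\label{hessian}
p|v|^{p-2}|z|^2\leq\phi''(v)[z,z]\leq p(p-1)|v|^{p-2}|z|^2.
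\end{equation}
Its Hessian is constant if $p=2$. Otherwise
$|\phi''(v)-\phi''(z)|\leq N(|v|+|z|)^{p-2-\vartheta}|v-z|^\vartheta$ with
$\vartheta=\min(1,p-2)$. By H\"older's inequality and (a), $\Phi$
therefore satisfies the conditions of (b) on $W^k_2$ for $k>n+d/2$.

\begin{lemma}\label{lem form}
Fix $(\omega,t)$. Let $u\in W^\infty_2$, $f\in W^n_p$, $g\in W^{n+1}_p$,
and put $\kappa=|f|^p_{W^n_p}+|g|^p_{W^{n+1}_p}$. Then
\begin{gather}
\Phi'(u)(Lu+f)+\tfrac12\Phi''(u)[\Lambda^ru+g^r,\Lambda^ru+g^r]
\leq N(\Phi(u)+\kappa),\label{drift}\\
\sum_r|\Phi'(u)(\Lambda^ru+g^r)|^2\leq N\Phi(u)(\Phi(u)+\kappa).
\label{noise}
\end{gather}
\end{lemma}

\begin{proof}
Let $v=(v^\gamma)=\cJ u$, and define $X$ and $Y=(Y^r)$ by
$$
\cJ(Lu+f)=a^{ij}D_{ij}v+X,\qquad
\cJ(\Lambda^ru+g^r)=\sigma^{ir}D_iv+Y^r.
$$
Below, $\phi,\phi',\phi''$ are evaluated at $v$. The chain rule gives
$$
\phi'D_{ij}v=D_{ij}\phi-\phi''[D_iv,D_jv],\qquad
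\phi''[D_iv,Y^r]=D_i(\phi'Y^r)-\phi'D_iY^r.
$$
Hence the left-hand side of \eqref{drift} is the integral of
\begin{equation}\label{identity}
\begin{split}
a^{ij}D_{ij}\phi+\sigma^{ir}D_i(\phi'Y^r)
&-\tfrac12\alpha^{ij}\phi''[D_iv,D_jv]\\
&+\phi'(X-\sigma^{ir}D_iY^r)+\tfrac12\phi''[Y^r,Y^r].
\end{split}
\end{equation}
Put $Q=\alpha^{ij}\langle D_iv,D_jv\rangle$ and
$\eta=\sum_{l\leq n}|D^lf|+\sum_{l\leq n+1}|D^lg|$. We claim that
\begin{equation}\label{claim}
|Y|\leq N(|v|+\eta),\qquad
|X-\sigma^{ir}D_iY^r-H^iD_iv|\leq N(Q^{1/2}+|v|+\eta),
\end{equation}
where $H^i$ acts on each block $v^\gamma\in\bR^M$ separately.

Expand $X^\gamma$, $Y^\gamma$ and $D_iY^\gamma$ by Leibniz' rule. The
terms with $f$ or $g$ are bounded by $\eta$. The others are products
$\eps_{|\gamma|}D^l\theta\,D^ku$ obeying \eqref{count} with $|\gamma|$ in
place of $n$. If $k\leq|\gamma|$, then $l-m_\theta$, $k-m$ and their sum
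are all at most $|\gamma|-m$, so
$$
(l-m_\theta)^++(k-m)^+\leq(|\gamma|-m)^+.
$$
By Assumption \ref{as coeff} and \eqref{tame}, such a product is at most
$N\eps_k|D^ku|\leq N|v|$. Write $\simeq$ for equality up to an error
bounded by $N(|v|+\eta)$. Collecting the products with $k>|\gamma|$, we
get $Y^\gamma\simeq0$ and
$$
X^\gamma\simeq b^iD_iv^\gamma
+\sum_\mu\gamma_\mu D_\mu a^{ij}V^\mu_{ij},\qquad
D_iY^{\gamma r}\simeq\nu^rD_iv^\gamma
+\sum_\mu\gamma_\mu D_\mu\sigma^{jr}V^\mu_{ij}.
$$
Here the sums run over those $\mu$ with $\gamma_\mu\geq1$, and, with
$e_\mu$ the unit multi-indices,
$$
V^\mu_{ij}=\eps_{|\gamma|}D_{ij}D^{\gamma-e_\mu}u
=D_iv^{\gamma-e_\mu+e_j}.
$$
Since $V^\mu_{ij}$ is symmetric in $i,j$, we have
$2\sigma^{ir}D_\mu\sigma^{jr}V^\mu_{ij}
=D_\mu(\sigma^{ir}\sigma^{jr})V^\mu_{ij}$. Thus
$$
X^\gamma-\sigma^{ir}D_iY^{\gamma r}\simeq\beta^iD_iv^\gamma
+\tfrac12\sum_\mu\gamma_\mu D_\mu\alpha^{ij}V^\mu_{ij}.
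$$
Applied to each of the $M$ components, Lemma \ref{lem oleinik} gives
$|D_\mu\alpha^{ij}V^\mu_{ij}|^2\leq NQ$ for each $\mu$, and \eqref{H}
gives $|(\beta^i-H^i)D_iv^\gamma|^2\leq NQ$. This proves \eqref{claim}.

Now integrate \eqref{identity}. We have $\phi\in W^2_1$ and
$\phi'Y\in W^1_1$, so in the first two terms the derivatives can be moved
onto $a$ and $\sigma$. The term $\phi'H^iD_iv$ equals $h^iD_i\phi$ if
$H^i=h^iI$. If $p=2$ and $H^i$ is symmetric, it equals
$D_i\langle v,H^iv\rangle-\langle v,(D_iH^i)v\rangle$. In both cases its
integral is at most $N\Phi(u)$. Since $\alpha\geq0$, \eqref{hessian}
yields $\alpha^{ij}\phi''[D_iv,D_jv]\geq p|v|^{p-2}Q$. By \eqref{claim},
the left-hand side of \eqref{drift} is therefore at most
$$
\int_{\bR^d}\Big(-\tfrac p2|v|^{p-2}Q+N|v|^{p-1}Q^{1/2}
+N|v|^{p-2}(|v|+\eta)^2\Big)dx.
$$
By Young's inequality the integrand is at most $N(|v|^p+\eta^p)$, which
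proves \eqref{drift}.

Finally, one integration by parts gives
$$
\Phi'(u)(\Lambda^ru+g^r)
=\int_{\bR^d}(\phi'Y^r-\phi D_i\sigma^{ir})\,dx.
$$
By \eqref{claim} and the Minkowski and H\"older inequalities, the
$l_2$-norm of this sequence is at most
$N\Phi(u)^{1-1/p}(\Phi(u)+\kappa)^{1/p}$. As $p\geq2$, \eqref{noise}
follows.
\end{proof}

\begin{lemma}\label{lem estimate}
Let $u$ be a smooth process, let $\xi$ be data of order $n$, and put
$\Delta=\cN_n(\cS u-\xi)$. Then for every $q>0$
\begin{equation}\label{apriori}
E\one_{\Delta<1}\sup_{t\leq T}\Phi(u_t)^{q/p}
\leq NE\cN_n^q(\xi)+NE(\Delta\wedge1)^q.
\end{equation}
\end{lemma}

\begin{proof}
By (b) and Lemma \ref{lem form}, the processes $y_t=\Phi(u_t)$ and
$A_t=\cN_n^p(\cS u,t)$ satisfy the hypotheses of Lemma
\ref{lem gronwall}. Apply it with the exponent $q/p$ and
$$
\tau=T\wedge\inf\{t:\cN_n(\cS u-\xi,t)\geq1\}.
$$
We have $\tau=T$ on $\{\Delta<1\}$, and
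$A_\tau^{1/p}\leq\cN_n(\xi)+(\Delta\wedge1)$ on $\{\tau>0\}$.
\end{proof}

Taking $\xi=0$, we see that for $n\leq m$ and smooth processes $u^k$
\begin{equation}\label{continuity}
\cN_n(\cS u^k)\to0\ \text{ in probability}\ \Longrightarrow\
\sup_{t\leq T}|u^k_t|_{W^n_p}\to0\ \text{ in probability}.
\end{equation}

\section{Proof of Theorems \ref{thm system} and \ref{thm symmetric}}

We begin with uniqueness. Let $u$ be a solution with zero data. Take
$\rho\in C_0^\infty$ with $\rho(0)=1$, and for $R\geq1$ put
$\rho_R(x)=\rho(x/R)$. Then $z=\rho_Ru$ is a solution with the data
$\xi_R=(0,f,g)$, where
$$
f=-2a^{ij}D_i\rho_R\,D_ju-(a^{ij}D_{ij}\rho_R+b^iD_i\rho_R)u,\qquad
g^r=-\sigma^{ir}D_i\rho_R\,u.
$$
Clearly $\cN_0^p(\xi_R)\leq CR^{-p}\int_0^T|u_t|^p_{W^1_p}\,dt$, with $C$
independent of $R$. Since $z$ has compact support, the functions
$F=(Lz+f)^{(\delta)}$ and $G=(\Lambda z+g)^{(\delta)}$ define a smooth
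process starting from $0$. Writing \eqref{weak} for $z$ with the test
functions $\varphi^{(\delta)}$, $\varphi$ in a countable dense set, we see
that this process is $z^{(\delta)}$. By Lemma \ref{lem friedrichs} and
dominated convergence, $\cN_0(\cS z^{(\delta)}-\xi_R)\to0$ a.s. as
$\delta\to0$. So there are $\delta_k\to0$ such that
$u^k=(\rho_ku)^{(\delta_k)}$ satisfies $\cN_0(\cS u^k)\to0$ in
probability. By \eqref{continuity}, $\sup_t|u^k_t|_{L_p}\to0$ in
probability. But $u^k_t\to u_t$ in $L_p$ for all $(\omega,t)$. Hence a.s.
$u_t=0$ for all $t$.

To prove existence we mollify the coefficients. This preserves Condition
(H), with no need to add a viscosity term.

\begin{lemma}\label{lem mollify}
For $\eps\in(0,1]$ and every $n$, the coefficients $\theta^{(\eps)}$
satisfy Assumption \ref{as coeff}, Condition \emph{(H)} and \eqref{tame},
with constants independent of $\eps$. Moreover,
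\begin{equation}\label{rate}
|D^l(\theta^{(\eps)}-\theta)|\leq N\eps^{\min(2,m_\theta-l)},
\qquad 0\leq l\leq m_\theta.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on derivatives are standard; the exponent $2$ in \eqref{rate}
is available because $\zeta$ is even. It remains to check \eqref{H}, which
we do with $H^{(\eps)}$ in place of $H$. Let $\alpha_\eps$ and
$\beta_\eps$ be formed from the mollified coefficients. Fix $x$ and
$\lambda$, put $\varsigma^r=\sigma^{ir}\lambda_i$, and take variances and
covariances with respect to the probability measure
$\zeta_\eps(x-y)\,dy$. With
$\Sigma=\sum_r\operatorname{Var}\varsigma^r$ we have
\begin{align*}
\alpha_\eps^{ij}\lambda_i\lambda_j
&=(\alpha^{ij}\lambda_i\lambda_j)^{(\eps)}+\Sigma,\\
(\beta^i_\eps-H^{i(\eps)})\lambda_i
&=\big((\beta^i-H^i)\lambda_i\big)^{(\eps)}
+\operatorname{Cov}(\varsigma^r,\nu^r).
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{H}, the squared norm of the
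last expression is at most
$$
2K_0(\alpha^{ij}\lambda_i\lambda_j)^{(\eps)}+2K^2\Sigma
\leq2(K_0+K^2)\,\alpha_\eps^{ij}\lambda_i\lambda_j.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem density}
The elements of $\bD^m$ of the form $\cS u$, with $u$ a smooth process,
are dense in $\bD^m$.
\end{lemma}

\begin{proof}
These elements form a linear subspace. By (e), it suffices to show that
its weak closure contains every $\xi=(\psi,f,g)\in\bD^m$ whose components
take finitely many values, all in $C_0^\infty$, since such $\xi$ are
dense. Fix one of them. Let $L^\eps$, $\Lambda^\eps$ and $\cS^\eps$
correspond to the coefficients $\theta^{(\eps)}$.

\emph{Step 1. For each $\eps\in(0,1]$ there is a smooth process $u^\eps$
with}
\begin{equation}\label{step1}
\|\cS^\eps u^\eps-\xi\|_{m+2}\leq\eps.
\end{equation}
Let $\Pi_R$ be the Fourier multiplier given by the indicator of the ball
of radius $R$ about the origin. It is an orthogonal projection in every
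$W^k_2$, and
\begin{equation}\label{tail}
|(I-\Pi_R)z|_{W^k_2}\leq C_kR^{-1}|z|_{W^{k+1}_2}.
\end{equation}
On the Hilbert space $\Pi_RL_2$ all $W^k_2$-norms are equivalent, so
$\Pi_RL^\eps$ and $\Pi_R\Lambda^\eps$ are bounded there. By (c), there is
a smooth process $u=\Pi_Ru$ with
$$
du=\Pi_R(L^\eps u+f)\,dt+\Pi_R(\Lambda^{\eps r}u+g^r)\,dw^r,\qquad
u_0=\Pi_R\psi.
$$
Apply (b) to $|u_t|^2_{W^k_2}$. The projection drops out of the scalar
products with $u_t$, and it can only decrease the quadratic term. Now use
Lemma \ref{lem form} with $p=2$, $n=k$ and all weights equal to one; this
is allowed with a constant $K$ depending on $\eps$ and $k$. Together with
Lemma \ref{lem gronwall} it shows that, for every $k$,
$E\sup_t|u_t|^p_{W^k_2}$ is bounded uniformly in $R$. Since
$$
\cS^\eps u-\xi=(\Pi_R-I)(\psi,\ L^\eps u+f,\ \Lambda^\eps u+g),
$$
it follows from \eqref{tail} and (a) that
$\|\cS^\eps u-\xi\|_{m+2}\to0$ as $R\to\infty$. Take $u^\eps=u$ with $R$
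large enough.

\emph{Step 2. $\cS u^\eps\to\xi$ weakly in $\bD^m$ as $\eps\to0$.}
Here $C$ denotes constants independent of $\eps$. By Lemma
\ref{lem mollify} we may apply Lemma \ref{lem estimate} to the mollified
coefficients, with $n=m+2$, $q=p$ and the data $\cS^\eps u^\eps$, for
which $\Delta=0$. In view of \eqref{step1}, this gives
\begin{equation}\label{growth}
\Big(E\sup_{t\leq T}|D^ku^\eps_t|^p_{L_p}\Big)^{1/p}
\leq C\eps^{-(k-m)^+},\qquad 0\leq k\leq m+2.
\end{equation}
Next,
$$
\cS u^\eps-\cS^\eps u^\eps
=\big(0,\ (L^\eps-L)u^\eps,\ (\Lambda^\eps-\Lambda)u^\eps\big).
$$
Let $n\in\{m-1,m\}$. The $\bD^n$-norm of this difference is bounded by a
finite sum of $L_p(\Omega\times[0,T]\times\bR^d)$-norms of products
$D^l(\theta^{(\eps)}-\theta)\,D^ku^\eps$ obeying \eqref{count}. By
\eqref{rate} and \eqref{growth}, each of these norms is at most $C$ times
$\eps$ to the power
$$
\min(2,m_\theta-l)-(k-m)^+
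=\min\{2,\ m_\theta-l,\ m+2-k,\ m+m_\theta-l-k\}.
$$
By \eqref{count} this power is at least $m-n$. Adding \eqref{step1}, we
get
$$
\|\cS u^\eps-\xi\|_m\leq C,\qquad \|\cS u^\eps-\xi\|_{m-1}\leq C\eps.
$$
The space $\bD^m$ is reflexive and is continuously embedded in
$\bD^{m-1}$. So the first inequality provides weak limit points of
$\cS u^\eps$ along any sequence $\eps\to0$, and the second shows that
they all equal $\xi$.
\end{proof}

Now let $\xi=(\psi,f,g)$ be any data satisfying Assumption \ref{as data}.
Replace each of $\psi$, $f_t$, $g_t$ by zero whenever its norm exceeds
$k$. This gives $\xi^k\in\bD^m$ with $\cN_m(\xi^k-\xi)\to0$ a.s. By Lemma
\ref{lem density} there are smooth processes $u^k$ with
$\|\cS u^k-\xi^k\|_m\leq1/k$. Consequently
\begin{equation}\label{data limit}
\cN_m(\cS u^k-\xi)\to0\quad\text{in probability}.
\end{equation}
Applying \eqref{continuity} to the differences $u^k-u^l$, we see that
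$u^k$ is a Cauchy sequence in probability in $C([0,T],W^m_p)$. Its limit
$u$ is a strongly continuous adapted $W^m_p$-valued process, and so is
predictable.

Each $u^k$ satisfies \eqref{weak} with the data $\cS u^k$. Since
$m\geq1$ and $p\geq2$, both integrands in \eqref{weak} converge in
$L_2(0,T)$ in probability, the second as an $l_2$-valued function. Hence
the integrals converge uniformly in $t$ in probability, and $u$ solves
\eqref{eq} with the data $\xi$.

Finally, let $n\leq m$ and $q>0$, and pass to a subsequence along which
\eqref{data limit} and the convergence $u^k\to u$ hold almost surely.
Write \eqref{apriori} for $u^k$ and $\xi$. Its last term tends to zero by
bounded convergence, and the indicator on the left tends to one. Fatou's
lemma gives
$$
E\sup_{t\leq T}|u_t|^q_{W^n_p}\leq NE\cN^q_n(\xi),
$$
which is \eqref{estimate}. Theorems \ref{thm system} and
\ref{thm symmetric} are proved. \qed

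\end{document}
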